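# The exact range of the product of a Hardy space and its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge1$ and $0<p\le1$ we determine the linear span of the products $f\times g$, where $f\in H^p(\mathbb R^n)$ and $g$ lies in the dual space. For $p<1$ we prove a bilinear decomposition in which $L^1$ is replaced by a space of smooth functions isomorphic to $\ell^p$. Its target is strictly smaller than the previously known ones. Every element of the target is a single product, except when $n=1$ and $1/p$ is an integer, where two products are needed and suffice. For $p=1$ we prove that the product maps $H^1\times BMO$ onto $L^1+H^{\log}$ in every dimension.

## 1. Introduction

Let $0<p\le1$, $\alpha=n(1/p-1)$, $s=\lfloor\alpha\rfloor$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\mathcal P_s$ be the space of polynomials of degree at most $s$, with a fixed norm $\|\cdot\|$. The Campanato space $\mathfrak C$ is defined by
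$$[g]=\sup_{B=B(z,r)}\ \inf_{P\in\mathcal P_s}\frac{1}{r^\alpha|B|}\int_B|g-P|,\qquad \|g\|_{\mathfrak C}=[g]+\int_{B(0,1)}|g|<\infty .$$
Modulo $\mathcal P_s$ it is the dual of $H^p$. It is $BMO$ if $p=1$, and the homogeneous Lipschitz space if $0<\alpha<1$. For $p<1$, $\Lambda=\mathfrak C\cap L^\infty$ is the Hölder–Zygmund space of order $\alpha$, which is the dual of the local Hardy space $h^p$. In both dualities the product is the distribution
$$\langle f\times g,\phi\rangle=\langle f,\phi g\rangle,\qquad \phi\in\mathcal S .$$

For $p<1$ put
$$\omega(x)=\begin{cases}\langle x\rangle^\alpha,&\alpha\notin\mathbb N,\\ \langle x\rangle^\alpha\log(e+|x|),&\alpha\in\mathbb N,\end{cases}\qquad W=\omega^{-p},$$
and let $H^p_W$ be the weighted Hardy space.

### Known results

**The case $p<1$.** After work of Bonami and Feuto [BF], Cao, Ky and Yang [CKY] stated bilinear decompositions
$$H^p\times\mathfrak C\to L^1+H^p_W,\qquad H^p\times\Lambda\to L^1+H^p,\qquad \tfrac n{n+1}<p<1 .$$
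For all $p<1$, Bonami, Cao, Ky, Liu, Yang and Yuan [BCKLYY] proved a bilinear decomposition $H^p\times\mathfrak C\to L^1+H^{\Phi_p}$, where $\Phi_p(x,t)\sim\min\{t,t^pW(x)\}$. In particular $H^p_W\subset H^{\Phi_p}$; see [CLYY] for the structure of this space. For $H^p\times\Lambda$ and $h^p\times\Lambda$, Zhang, Yang and Yuan [ZYY] obtained targets equal to $L^1+H^p$ and $L^1+h^p$.

These targets are known to be sharp in a dual sense: their duals are the spaces of pointwise multipliers of $\mathfrak C$ or $\Lambda$ [BCKLYY, BLYY, ZYY]. The recent Orlicz extension [ZF] uses the same notion of optimality. Since the targets are not locally convex, this notion does not determine the range of the product.

**The case $p=1$.** Bonami, Grellier and Ky [BGK] proved a bounded bilinear decomposition $H^1\times BMO\to L^1+H^{\log}$. Here $H^{\log}$ is the Musielak–Orlicz Hardy space associated with
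$$\Theta(x,t)=\frac{t}{\log(e+|x|)+\log(e+t)}.$$
The question whether the product is surjective goes back to Bonami, Iwaniec, Jones and Zinsmeister [BIJZ]; for this target it is stated in the introduction of [BFGK]. For $n=1$, each real element of $H^{\log}$ is a sum of two products, by Bonami and Ky [BK]. For $n\ge2$, Bonami, Feuto, Grellier and Ky [BFGK] obtained infinite sums of products.

### New results

Fix a radial $\varphi\in C_c^\infty(\{1<|x|<3/2\})$ with $\int\varphi=1$. Put $D_ku=2^{-kn}u(2^{-k}\cdot)$ and $\varphi_k=D_k\varphi$. For $p<1$ define
$$E_p=\Big\{\sum_{k\ge0}c_k\varphi_k:\ (c_k)\in\ell^p\Big\},\qquad X_p=E_p+H^p_W .$$
We give $E_p$ the quasi-norm $\|(c_k)\|_{\ell^p}$, and $X_p$ the quasi-norm of a sum. Clearly $E_p\subset L^1$.

**Theorem 1.** Let $0<p<1$. There are bounded bilinear operators
$$S:H^p\times\mathfrak C\to E_p,\qquad T:H^p\times\mathfrak C\to H^p_W$$
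with $f\times g=S(f,g)+T(f,g)$. Moreover $L^1\not\subset X_p$, so that $X_p\subsetneq L^1+H^p_W\subset L^1+H^{\Phi_p}$.

**Theorem 2.** Let $0<p<1$.

(a) If $n\ge2$ or $\alpha\notin\mathbb N$, every $h\in X_p$ is a single product $f\times g$ with $f\in H^p$ and $g\in\mathfrak C\cap C^\infty$. Moreover
$$\|h\|_{X_p}\sim\inf\{\|f\|_{H^p}\|g\|_{\mathfrak C}:\ h=f\times g\}.$$

(b) If $n=1$ and $\alpha\in\mathbb N$, every $h\in X_p$ is a sum of two such products, with $\sum_{i=1}^2\|f_i\|_{H^p}\|g_i\|_{\mathfrak C}\lesssim\|h\|_{X_p}$. Some $h\in X_p$ is not of the form $f\times g$ with $f\in H^p$, $g\in\mathfrak C$.

Thus $X_p$ is the smallest vector space containing all products, and the target in Theorem 1 cannot be improved.

**Theorem 3.** Let $0<p<1$. The product is bounded from $h^p\times\Lambda$ to $h^p$. Every $u\in h^p$ equals $f\cdot\sin(x_1+\theta)$ for some $\theta\in\mathbb R$ and some $f$ with $\|f\|_{H^p}\lesssim\|u\|_{h^p}$. Hence the product maps both $H^p\times\Lambda$ and $h^p\times\Lambda$ onto $h^p$, a proper subspace of $L^1+H^p$.

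The boundedness in Theorem 3 is elementary; the point is the surjectivity.

**Theorem 4.** For every $n\ge1$, each $h\in L^1+H^{\log}$ is a single product $f\times g$ with $f\in H^1$ and $g\in BMO$. Moreover
$$\|h\|_{L^1+H^{\log}}\sim\inf\{\|f\|_{H^1}\|g\|_{\mathfrak C}:\ h=f\times g\}.$$

For $p<1$ we divide $h$ by a random smooth function $g$ that has zeros. This is possible because $|t|^{-p}$ is locally integrable. We then restore the vanishing moments of the quotient by adding measures on $\{g=0\}$, which do not change the product. For $p=1$ we factor modulo $L^1$ and absorb the error by an iteration of open-mapping type.

The splitting $ag=aP_Bg+a(g-P_Bg)$ used below comes from [BIJZ, BF, BCKLYY]. The use of a Coifman–Rochberg majorant as the $BMO$ factor comes from the holomorphic factorizations in [BIJZ, BK].

## 2. Preliminaries

Fix a large integer $N\ge s+2$. Let $\mathcal T(x,t)$ be the set of $\phi\in C_c^\infty(B(x,t))$ with $|\partial^\beta\phi|\le t^{-n-|\beta|}$ for $|\beta|\le N$. Put
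$$Mu(x)=\sup_{t>0}\ \sup_{\phi\in\mathcal T(x,t)}|\langle u,\phi\rangle|,$$
and define $mu$ in the same way with $t\le1$. The quasi-norms of $H^p$, $H^p_W$ and $h^p$ are $\|Mu\|_{L^p}$, $\|Mu\|_{L^p(W)}$ and $\|mu\|_{L^p}$. Their $p$-th powers are subadditive. These spaces are complete and embed continuously in $\mathcal S'$.

We use the following standard facts [GR, Go, St].

**(F1)** An *atom* on $B=B(z,r)$ is a function supported in $B$, bounded by $r^{-n/p}$, and orthogonal to $\mathcal P_s$. It satisfies $Ma\lesssim r^{-n/p}(1+|x-z|/r)^{-n-s-1}$. Note that $(n+s+1)p>n$. Every $f\in H^p$ is a sum $\sum\lambda_ja_j$ with $\sum|\lambda_j|^p\lesssim\|f\|_{H^p}^p$, and the atoms may be taken orthogonal to $\mathcal P_{2s}$. The same holds in $h^p$ with *local atoms*: these have $r\le1$, and no orthogonality is required when $r=1$.

**(F2)** Let $p<1$, and let $P_Bg$ be the $L^2(B)$-projection of $g$ onto $\mathcal P_s$. Then $\sup_B|P_Bg|\lesssim\sup_B|g|$ and $\sup_B|g-P_Bg|\lesssim r^\alpha[g]$. Also $\|g_1g_2\|_\Lambda\lesssim\|g_1\|_\Lambda\|g_2\|_\Lambda$.

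**(F3)** For $\phi\in\mathcal S$ we have $\|\phi g\|_{\mathfrak C}\le C_\phi\|g\|_{\mathfrak C}$, where $C_\phi$ is a Schwartz seminorm [NY, BCKLYY]. Thus the product is jointly continuous with values in $\mathcal S'$. It is the ordinary product if $f$ is an atom, if $g$ is smooth with polynomially bounded derivatives, or if $p=1$ and $g$ is bounded.

**(F4)** For $p<1$, a finite measure $\nu$ and a ball $B$, Kolmogorov's inequality gives $\int_B(M\nu)^p\lesssim|B|^{1-p}\|\nu\|^p$. Hence $\|\nu\|_{h^p}\lesssim\|\nu\|$ for measures supported in a ball of fixed radius. For an $A_1$ weight $w$, likewise, $\int_B(Mu)^pw\lesssim w(B)^{1-p}\|u\|_{L^1(w)}^p$.

**Until Section 7 we assume $p<1$.**

Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $\{|x|\le3/2\}$. Put $\chi_k=\chi(2^{-k}\cdot)$ for $k\ge0$, and $\chi_{-1}=0$. Write $P_kg=P_{B(0,2^{k+1})}g$. By (F2),
$$\text{the coefficient of }x^\beta\text{ in }P_kg-P_{k-1}g\text{ is }O(2^{k(\alpha-|\beta|)}[g]).\tag{2.1}$$
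Summing over $k$ gives $|g|\lesssim\omega\|g\|_{\mathfrak C}$.

**Lemma 5.** Let $U$ be a bounded open set and $K\subset U$ a compact set. The constants below may depend on $U$ and $K$.

(a) $\|\zeta u\|_{h^p}\lesssim\|\zeta\|_{C^N}\|u\|_{h^p}$.

(b) For fixed $\zeta\in C_c^\infty(U)$ and $\phi\in C_c^\infty(\mathbb R^n)$, we have $\|\zeta u\|_{h^p}+|\langle u,\phi\rangle|\lesssim\|Mu\|_{L^p(U)}$.

(c) If $v\in h^p$ is supported in $K$, then $|\langle v,\phi\rangle|\lesssim\|v\|_{h^p}\|\phi\|_{C^N(U)}$ for smooth $\phi$. If $v$ also annihilates $\mathcal P_s$, then $\|v\|_{H^p}\lesssim\|v\|_{h^p}$.

(d) Let $v\in h^p$ be supported in $K$, and let $Z\subset K$ be compact. If $|\langle v,Q\rangle|\le A\sup_Z|Q|$ for all $Q\in\mathcal P_s$, there is a measure $\nu$ on $Z$ with $\|v-\nu\|_{H^p}\lesssim\|v\|_{h^p}+A$.

*Proof.* Leibniz's rule gives $m(\zeta u)\lesssim\|\zeta\|_{C^N}\,mu$, and hence (a).

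A test function with bounded $C^N$ norm and support in a fixed ball is a bounded multiple of an element of $\mathcal T(y,C)$, for every $y\in U$. So its pairing with $u$ is $O(\inf_UMu)$. This bounds $\langle u,\phi\rangle$ in (b). It also bounds $m(\zeta u)$ outside $U$, where only scales $t\gtrsim1$ contribute. Finally, $m(\zeta u)$ has bounded support and is $O(Mu)$ on $U$. This proves (b).

If $\phi$ is supported in a ball $B$ of radius $1/2$, then $|\langle v,\phi\rangle|\lesssim\|\phi\|_{C^N}\inf_Bmv$. A partition of unity gives the first part of (c). For the second part, take $\phi\in\mathcal T(x,t)$ with $t>1$ and subtract its Taylor polynomial of degree $s$ at $0$. We get $|\langle v,\phi\rangle|\lesssim t^{-n-s-1}\|v\|_{h^p}$, and the pairing vanishes unless $t\gtrsim\langle x\rangle$. Thus $Mv\le mv+C\langle x\rangle^{-n-s-1}\|v\|_{h^p}$.

For (d), the Hahn–Banach theorem gives a measure $\nu$ on $Z$ with $\|\nu\|\le A$ that agrees with $v$ on $\mathcal P_s$. Apply (F4) and (c). ∎

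## 3. Proof of Theorem 1

Write $\omega(R)$ for the value of $\omega$ on $|x|=R$, and put $w=\langle x\rangle^{-n(1-p)}\ge W$. For $B=B(z,r)$ let $R=1+|z|+r$. Since $n(1-p)<n$, we have $w\in A_1$, and the averages of $w$ and $W$ over $B$ are $O(R^{-n(1-p)})$ and $O(\omega(R)^{-p})$. Applying this to the balls $2^jB$ and using (F1), we get
$$\|a\|_{H^p_W}\lesssim1/\omega(R)\quad\text{for every atom }a\text{ on }B.\tag{3.1}$$

Next, if $u\in L^1$ is supported in $B(0,4R)$ and $\int u=0$, then
$$\|u\|_{H^p_W}\le\|Mu\|_{L^p(w)}\lesssim R^{n(1-p)}\|u\|_{L^1(w)}.\tag{3.2}$$
On $B(0,8R)$ this follows from (F4), since $w(B(0,8R))\sim R^{np}$. Outside that ball use $Mu\lesssim R|x|^{-n-1}\|u\|_1$ and $\|u\|_1\lesssim R^{n(1-p)}\|u\|_{L^1(w)}$.

Put $\Gamma_kg=\chi_k(g-P_kg)$ and $\Gamma_{-1}g=0$. By (F2), (F3) and dilation,
$$[\Gamma_kg]\lesssim[g],\qquad \|\Gamma_kg\|_\infty\lesssim2^{k\alpha}[g].$$
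Define
$$c_k(f,g)=\langle f,\Gamma_kg-\Gamma_{k-1}g\rangle,\quad S(f,g)=\sum_{k\ge0}c_k(f,g)\varphi_k,\quad T(f,g)=f\times g-S(f,g).$$

Let $\|g\|_{\mathfrak C}\le1$, and let $a$ be an atom on $B$ orthogonal to $\mathcal P_{2s}$. If $2^k\ge R$, then $\langle a,\Gamma_kg\rangle=\int ag$. So $c_k(a,g)=0$ for $2^k\ge2R$, and $\sum_kc_k(a,g)=\int ag$. We also have
$$|\langle a,\Gamma_kg\rangle|\lesssim(2^k/R)^{n/p}.$$
For $2^k\ge R/8$ this follows from $[\Gamma_kg]\lesssim1$. For $2^k<R/8$ the pairing vanishes unless $B$ meets $B(0,2^{k+1})$. In that case $r\ge R/4$, and the pairing is $O(r^{-n/p}2^{kn}2^{k\alpha})$, as required. Consequently $|c_k(a,g)|\lesssim(2^k/R)^{n/p}$ and $\|S(a,g)\|_{E_p}\lesssim1$.

Now write
$$T(a,g)=aP_Bg+u,\qquad u=a(g-P_Bg)-S(a,g).$$
The function $aP_Bg$ is $O(\omega(R))$ times an atom, so (3.1) applies to it. The function $u$ has integral zero and is supported in $B(0,4R)$. Since $|a(g-P_Bg)|\lesssim|B|^{-1}1_B$,
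$$\|u\|_{L^1(w)}\lesssim R^{-n(1-p)}+\sum_{2^k<2R}(2^k/R)^{n/p}2^{-kn(1-p)}\lesssim R^{-n(1-p)}.$$
By (3.2), $\|T(a,g)\|_{H^p_W}\lesssim1$.

The product and each $c_k$ are continuous in $f$. Hence $f=\sum\lambda_ja_j$ gives $S(f,g)=\sum\lambda_jS(a_j,g)$ and $T(f,g)=\sum\lambda_jT(a_j,g)$. This proves that $S$ and $T$ are bounded.

**Strictness.** Put $\Omega_0=B(0,4)$, and $\Omega_k=\Omega=\{1/4<|x|<4\}$ for $k\ge1$. Let $L_k=1$ if $\alpha\notin\mathbb N$, and $L_k=k+1$ if $\alpha\in\mathbb N$. For $h'\in H^p_W$, a change of variables gives
$$\sum_kL_k^{-p}\|M(D_k^{-1}h')\|^p_{L^p(\Omega_k)}\sim\sum_k\int_{2^k\Omega_k}(Mh')^pW\lesssim\|h'\|^p_{H^p_W}.\tag{3.3}$$
By Lemma 5(b), the numbers $d_k=\langle h',\chi_k\rangle$ satisfy $(d_k/L_k)\in\ell^p$.

Suppose that the integrable function $h=\sum_{i\ge1}i^{-1/p}\varphi_{2^i}$ equals $\sum c_k\varphi_k+h'$ with $(c_k)\in\ell^p$ and $h'\in H^p_W$. Choose $k_i\in[2^i,2^{i+1})$ minimizing $|d_k|$. Then $(d_{k_i})\in\ell^p$. Testing $h$ against $\chi_{k_i}-\chi_{k_{i-1}}$ gives
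$$i^{-1/p}=d_{k_i}-d_{k_{i-1}}+\sum_{k_{i-1}<k\le k_i}c_k .$$
The right side is in $\ell^p$ and the left side is not. So $h\notin X_p$. ∎

*Remark.* The arXiv version of [CKY] uses the inclusion $H^1\subset H^p_W$ for $0<\alpha<1$. This inclusion fails, as $\sum_{k\geq1} k^{-1/p}D_k(\partial_1\varphi)$ shows. We use nothing from that paper, and Theorem 1 implies its homogeneous decomposition.

## 4. Division by a random function

**Lemma 6.** Let $U$ be a bounded open set and $K\subset U$ a compact set. Let $G_\theta$ be real smooth functions on $U$, depending measurably on a point $\theta$ of a probability space. Assume that, everywhere on $U$ and for all $\beta$ and $\theta$,
$$|\partial^\beta G_\theta|\le C_\beta,\qquad|G_\theta|+|\nabla G_\theta|\ge c>0,\qquad\mathbb E|G_\theta|^{-p}\le C.\tag{4.1}$$
Let $u\in h^p$ be supported in $K$. Then there is a random variable $A$ with $\mathbb EA^p\lesssim\|u\|_{h^p}^p$ and the following property. For almost every $\theta$ there is a distribution $v$, supported in a fixed compact subset of $U$, with
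$$G_\theta v=u,\qquad\|v\|_{h^p}\le A(\theta).$$
The compact subset and the implicit constant depend only on $n,p,U,K$ and the constants in (4.1).

*Proof.* **Step 1: one atom and one graph.** Write $x=(x_1,x')$. Let $y(x)=x_1-\gamma(x')$, where $\gamma$ is real with bounded derivatives of all positive orders. If $n=1$, $\gamma$ is a constant. Let $a$ be a local atom on $B=B(z,r)$, and put $d=r+|y(z)|$. We construct $v$ with
$$yv=a,\qquad\|v\|_{h^p}\lesssim1/d.\tag{4.2}$$

Put $\pi x=(\gamma(x'),x')$ and
$$\phi^\flat(x)=\frac{\phi(x)-\phi(\pi x)}{y(x)}=\int_0^1(\partial_1\phi)\big(\pi x+\tau(x-\pi x)\big)\,d\tau,\qquad\langle v,\phi\rangle=\int a\,\phi^\flat .$$
Since $(y\phi)^\flat=\phi$, we have $yv=a$. The support of $v$ lies in $B(z,C_0r)\cup B(\pi z,C_0r)$ for some $C_0\ge1$. Let $V$ be the union of the doubles of these two balls, and let $C_1$ be a large constant.

Take $\phi\in\mathcal T(x,t)$ with $r\le t\le1$. Then
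$$|\partial^\beta\phi^\flat|\lesssim d^{-1}t^{-n-|\beta|}\quad\text{on }B,\qquad |\beta|\le s+1.$$
If $d\le C_1t$, this follows from the integral formula. If $d>C_1t$, then $|y|\sim d$ on $B$, and it follows from Leibniz's rule. The moments of $a$ now give
$$|\langle v,\phi\rangle|\lesssim d^{-1}r^{-n/p}(r/t)^{n+s+1}.\tag{4.3}$$
When $r=1$ we have $t=1$, and no moments are needed.

For $x\notin V$, only scales with $t\ge r$ and $t\gtrsim\operatorname{dist}(x,\{z,\pi z\})$ contribute to $mv(x)$. So (4.3) gives $\int_{V^c}(mv)^p\lesssim d^{-p}$.

If $d>C_1r$, then $v$ is a measure of mass $O(r^{-\alpha}/d)$, and (F4) gives $\int_V(mv)^p\lesssim d^{-p}$.

Suppose instead that $d\le C_1r$. Then $|y|\lesssim r$ on $V$. Take $x\in V$ and $\phi\in\mathcal T(x,t)$ with $t<r$.

- If $|y(x)|\ge C_1t$, then $\phi\circ\pi=0$, and $|\langle v,\phi\rangle|\lesssim r^{-n/p}/|y(x)|$.
- If $|y(x)|<C_1t$, use that $|\phi^\flat(\xi)|\lesssim t^{-n}(t+|y(\xi)|)^{-1}$, and that $\phi^\flat(\xi)=0$ unless $|\xi'-x'|<t$. This gives $|\langle v,\phi\rangle|\lesssim r^{-n/p}t^{-1}\log(e+r/t)$.

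Together with (4.3), these bounds show that
$$mv\lesssim r^{-n/p}|y|^{-1}\log(e+r/|y|)\quad\text{on }V.$$
Integrate in the coordinates $(y,x')$. Since $p<1$, we get $\int_V(mv)^p\lesssim r^{-p}\sim d^{-p}$. This proves (4.2).

**Step 2: localization.** By (4.1) and the implicit function theorem, there is $\varepsilon>0$, independent of $\theta$, such that one of the following holds on each ball $B(x_0,\varepsilon)\Subset U$ with $x_0\in K$.

1. $|G_\theta|\gtrsim1$.
2. After a permutation of coordinates, $G_\theta=y\widetilde G$, with $y$ as in Step 1 and uniform bounds for $\widetilde G$, $1/\widetilde G$ and their derivatives.

Indeed, if $|G_\theta(x_0)|$ is below a small threshold, some partial derivative is bounded away from zero on a cube of fixed size about $x_0$. The zero set there is a graph over a smaller neighbourhood, and we extend the graph by a cutoff. If $|G_\theta(x_0)|$ is above the threshold, the first alternative holds for small $\varepsilon$.

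Fix finitely many smooth functions $\zeta_i$, supported in such balls, with sum $1$ near $K$. Fix a local atomic decomposition $u=\sum\lambda_ja_j$, with balls $B_j=B(z_j,r_j)$. For each pair $(i,j)$ such that $B_j$ meets $\operatorname{supp}\zeta_i$, fix a point $z_{ij}$ in the intersection. Sums below run over these pairs. None of these choices depends on $\theta$.

In the first alternative put $v_i=\zeta_iu/G_\theta$. In the second put $v_i=\zeta_i\widetilde G^{-1}\sum_j\lambda_jv_{ij}$, where $v_{ij}$ solves (4.2) for $a_j$. In that case
$$|G_\theta(z_{ij})|\sim|y(z_{ij})|\lesssim r_j+|y(z_j)| .$$
In both cases $G_\theta v_i=\zeta_iu$. By Lemma 5(a), $v=\sum v_i$ satisfies
$$\|v\|_{h^p}^p\le C\Big(\|u\|_{h^p}^p+\sum_{i,j}|\lambda_j|^p|G_\theta(z_{ij})|^{-p}\Big)=:A(\theta)^p.$$
Taking expectations finishes the proof. ∎

## 5. Factorization for $p<1$

### 5.1. The common scheme

Let $h=\sum c_k\varphi_k+h'$ with $\|(c_k)\|_{\ell^p}+\|h'\|_{H^p_W}\le1$. Put $d_k=\langle h',\chi_k\rangle$, so that $d_{-1}=0$, and define $u_k$ by
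$$D_ku_k=(\chi_k-\chi_{k-1})h'+(c_k-d_k)\varphi_k+d_{k-1}\varphi_{k-1}.$$
Then $u_0$ is supported in $\{|x|\le2\}$, and $u_k$ is supported in $\{1/2\le|x|\le2\}$ for $k\ge1$. Since $d_k=O(k+1)$, we have $d_k\varphi_k\to0$ in $\mathcal S'$. By (3.3) and Lemma 5(b),
$$h=\sum_{k\ge0}D_ku_k,\qquad\langle u_k,1\rangle=c_k,\qquad\sum_kL_k^{-p}\|u_k\|_{h^p}^p\lesssim1.\tag{5.1}$$

For a smooth $g$ with polynomially bounded derivatives, put $G_k=2^{-k\alpha}g(2^k\cdot)$. The map $2^{-k\alpha}D_k$ is an isometry of $H^p$. Hence $f=\sum2^{-k\alpha}D_kf_k$ satisfies
$$\|f\|_{H^p}^p\le\sum\|f_k\|_{H^p}^p,\qquad fg=\sum D_k(G_kf_k),\tag{5.2}$$
whenever the first sum is finite. So it suffices to solve $G_kf_k=u_k$ with $\sum\|f_k\|^p_{H^p}\lesssim1$.

Our functions $g$ are sums of smooth functions of two kinds:

- functions with $|\partial^\beta g|\lesssim\langle x\rangle^{\alpha-|\beta|}$ for all $\beta$;
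- when $\alpha=s$, functions $P\log\langle x\rangle$ with $P\in\mathcal P_s$.

Both kinds belong to $\mathfrak C$. On a ball $B(z,r)$ with $r\le\langle z\rangle/2$, use Taylor's formula and $|\nabla^{s+1}g|\lesssim\langle x\rangle^{\alpha-s-1}$. On any other ball $\langle x\rangle\le3r$. There $|g|\lesssim r^\alpha$ for the first kind, and $|g-P\log(3r)|\lesssim r^s$ for the second.

Put $\rho_k=(4^{-k}+|x|^2)^{1/2}$. On $\Omega_k$ we have $\rho_k\sim1$, and each derivative of $\rho_k$ is bounded uniformly in $k$.

### 5.2. The case $\alpha\notin\mathbb N$

This case of Theorem 2(a) follows from (5.1) and the next lemma, which holds for every $\alpha>0$. Here and below, the reverse norm inequality is Theorem 1.

**Lemma 7.** Let $u_k$ have supports as in §5.1, with $\sum\|u_k\|_{h^p}^p\lesssim1$. Then $\sum D_ku_k=f\times g$, with $g$ smooth and $\|f\|_{H^p}+\|g\|_{\mathfrak C}\lesssim1$.

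*Proof.* For $\theta$ uniform in $[1,2]$, take
$$g=\langle x\rangle^\alpha\sin(\log\langle x\rangle+\theta),\qquad G_k=\rho_k^\alpha\sin(\log\rho_k+k\log2+\theta).$$
Condition (4.1) holds on $\Omega_k$, uniformly in $k$. Indeed, $|\sin|^{-p}$ is locally integrable. The gradient of the phase degenerates only for $k=0$ at $x=0$, where $G_0(0)=\sin\theta\ge1/2$.

Apply Lemma 6 to every $u_k$ and sum the expectations. We obtain a single $\theta$ and distributions $v_k$ with
$$G_kv_k=u_k,\qquad\sum\|v_k\|^p_{h^p}\lesssim1 .$$

The zero set of $G_k$ contains a union $Z_k$ of $s+1$ spheres centred at $0$, whose radii are uniformly bounded and uniformly separated. Lagrange interpolation along rays gives $\|Q\|\lesssim\sup_{Z_k}|Q|$ for $Q\in\mathcal P_s$. By Lemma 5(c) and (d), there is a measure $\nu_k$ on $Z_k$ such that $f_k=v_k-\nu_k$ satisfies $\|f_k\|_{H^p}\lesssim\|v_k\|_{h^p}$. Since $G_k\nu_k=0$, we have $G_kf_k=u_k$. Apply (5.2). ∎

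### 5.3. The case $\alpha=s\in\mathbb N$, $n\ge2$

Put
$$Y(x)=\operatorname{Re}(x_1+i|x'|)^s,\qquad\psi(x)=x_2^{s-1}|x|.$$
Then $Y$ is a homogeneous polynomial of degree $s$ with $|\nabla Y|=s|x|^{s-1}$. For $x'\ne0$ it is monic in $x_1$ and has $s$ distinct real roots. Let $\mathcal P'\subset\mathcal P_s$ consist of the polynomials whose coefficient of $x_1^s$ is zero. Let $Z=\{Y=0,\ 1\le|x|\le2\}$. We claim that
$$\|Q\|+|c|\lesssim\sup_Z|Q-c\psi|\qquad(Q\in\mathcal P',\ c\in\mathbb C).\tag{5.3}$$

By finite dimensionality it suffices to show that $Q=c\psi$ on $Z$ implies $Q=0$ and $c=0$. For a unit vector $\xi$ with $Y(\xi)=0$ we would have
$$Q(t\xi)=c\,\xi_2^{s-1}t^{s-1}|t|\qquad(1\le|t|\le2).$$
The left side is a polynomial in $t$, so choosing $\xi_2\ne0$ forces $c=0$. Then $Q$ vanishes on the whole cone $\{Y=0\}$. For each $x'\ne0$ it has $s$ roots in $x_1$ and degree less than $s$ in $x_1$. So $Q=0$, which proves (5.3).

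Let $b$ be large, and let $\theta=(\theta_0,\dots,\theta_n)$ be uniform in $[-\varepsilon,\varepsilon]^{n+1}$. Take
$$g=(b+\log\langle x\rangle)\Big(Y+\sum_{i=1}^n\theta_ix_i^s+\theta_0-1\Big)+(1-\chi)\psi .$$
With $b_k=b+k\log2$ and $Y_k=Y+\sum_{i\ge1}\theta_ix_i^s+2^{-ks}(\theta_0-1)$, we have
$$G_k=(b_k+\log\rho_k)Y_k+(1-\chi(2^k\cdot))\psi.\tag{5.4}$$

In $C^1(\Omega_k)$ we have $G_k/b_k=Y-2^{-ks}+O(\varepsilon+1/b)$. Also $|Y-2^{-ks}|+|\nabla Y|\gtrsim1$ on $\Omega_k$. We can therefore fix $b$ so that $G_k/b_k$ satisfies the first two conditions of (4.1), uniformly in $k$, for all small $\varepsilon$. For $x\in\Omega_k$, the number $G_k(x)/b_k$ is an affine function of $\theta$ with gradient of size $\gtrsim1$. So the third condition holds too, with a constant depending on $\varepsilon$.

Put $Z_k=\{G_k=0,\ 1/2\le|x|\le3\}$. As $k\to\infty$ and $\varepsilon\to0$, we have $G_k/b_k\to Y$ uniformly on $\Omega$. Since $\nabla Y\ne0$ on $Z$, every point of $Z$ is then within $o(1)$ of $Z_k$. On $Z_k$, (5.4) gives $b_kY_k=-\psi+o(1)$. By (5.3), we can fix $k_0\ge3$ and $\varepsilon<1/2$ so that, for all $\theta$ and all $k\ge k_0$,
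$$\|Q\|+|c|\lesssim\sup_{Z_k}|Q+c\,b_kY_k|\qquad(Q\in\mathcal P',\ c\in\mathbb C).\tag{5.5}$$

Since $b_k\sim L_k$, Lemma 6 and (5.1) give a single $\theta$ and distributions $v_k$ with $G_kv_k=u_k$ and $\sum\|v_k\|_{h^p}^p\lesssim1$. For $k\ge k_0$, (5.4) and Lemma 5(c) give
$$\langle v_k,b_kY_k\rangle=\langle u_k,1\rangle-\langle v_k,Y_k\log\rho_k+\psi\rangle=O(|c_k|+\|v_k\|_{h^p}).$$
Every $P\in\mathcal P_s$ has the form $Q+c\,b_kY_k$ with $Q\in\mathcal P'$. So (5.5) yields
$$|\langle v_k,P\rangle|\lesssim(|c_k|+\|v_k\|_{h^p})\sup_{Z_k}|P|.\tag{5.6}$$

For $k<k_0$, redefine $Z_k=2^{k_0-k}Z_{k_0}$. Then $G_k$ vanishes on $Z_k$. By (5.5) at the fixed index $k_0$, we have $\|P\|\lesssim\sup_{Z_k}|P|$, so (5.6) holds again.

Lemma 5(d) now gives measures $\nu_k$ on $Z_k$ such that $f_k=v_k-\nu_k$ satisfies
$$G_kf_k=u_k,\qquad \|f_k\|_{H^p}\lesssim|c_k|+\|v_k\|_{h^p}.$$
By (5.2), Theorem 2(a) is proved. ∎

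### 5.4. Two products when $n=1$ and $\alpha=s\in\mathbb N$

Take $g=x^s\log\langle x\rangle$, so that $G_k=x^s(b_k+\log\rho_k)$ with $b_k=k\log2$. For $j<s$ the distribution $\delta_0^{(j)}$ lies in $h^p$, since $m\delta_0^{(j)}\lesssim|x|^{-1-j}1_{|x|\le1}$. Also $G_k\delta_0^{(j)}=0$.

For $k\ge1$ put $u_k'=u_k-c_k\varphi$ and
$$f_k=b_k^{-1}\Big(x^{-s}u_k'-\sum_{j<s}\gamma_{kj}\delta_0^{(j)}\Big),$$
where the $\gamma_{kj}$ are chosen so that the moments of order less than $s$ vanish. The moment of order $s$ is $b_k^{-1}\langle u_k',1\rangle=0$. By Lemma 5, $\|f_k\|_{H^p}\lesssim\|u_k'\|_{h^p}/k$. Put $f_0=0$, and define $f$ as in (5.2).

Then $h-fg=\sum D_k\tilde u_k$, where $\tilde u_0=u_0$ and $\tilde u_k=c_k\varphi-b_k^{-1}u_k'\log\rho_k$ for $k\ge1$. By (5.1), $\sum\|\tilde u_k\|_{h^p}^p\lesssim1$. Lemma 7 writes $h-fg$ as a second product. This proves the first assertion of Theorem 2(b). ∎

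### 5.5. Proof of Theorem 3

Let $\|g\|_\Lambda\le1$. Let $a$ be a local atom on $B$, orthogonal to $\mathcal P_{2s}$ if $r<1$. Then $aP_Bg$ is a bounded multiple of a local atom, and $\|a(g-P_Bg)\|_1\lesssim1$. By (F4), $\|ag\|_{h^p}\lesssim1$. Summing over atoms proves boundedness.

Conversely, write $u=\sum_{\kappa\in\mathbb Z^n}u_\kappa$ with $u_\kappa=\zeta(\cdot-\kappa)u$, using a smooth compactly supported partition of unity. Since $mu_\kappa\lesssim1_{B(\kappa,C)}\,mu$, we have $\sum\|u_\kappa\|^p_{h^p}\lesssim\|u\|_{h^p}^p$.

Take $g=\sin(x_1+\theta)$ with $\theta$ uniform in $[0,2\pi]$. Lemma 6, after translation, gives a single $\theta$ and distributions $v_\kappa$ with $gv_\kappa=u_\kappa$ and $\sum\|v_\kappa\|^p_{h^p}\lesssim\|u\|^p_{h^p}$. The function $g$ vanishes on $s+1$ equally spaced hyperplanes near $\kappa$. By Lagrange interpolation in $x_1$, Lemma 5(d) applies to bounded pieces of these hyperplanes. We get $f_\kappa$ with $gf_\kappa=u_\kappa$ and $\|f_\kappa\|_{H^p}\lesssim\|v_\kappa\|_{h^p}$. Take $f=\sum f_\kappa$.

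Finally, $h^p\subset L^1+H^p$ by (F1). The inclusion is proper because $L^1\cap h^p\subset L^p$, while $L^1\not\subset L^p$. ∎

## 6. One product does not suffice when $n=1$ and $\alpha\in\mathbb N$

Here $p=1/(s+1)\le1/2$. Let $\ell$ be the 1-periodic function that equals the shifted Legendre polynomial of degree $s+1$ on $[0,1)$. For $J=2,4,8,\dots$ put
$$\beta_J(x)=\ell(2^Jx)1_{[1,3/2]}(x),\qquad I_J=\{k:J^4\le k<2J^4\}.$$
The functions $\beta_J$ are uniformly bounded and orthogonal to $\mathcal P_s$, and $\|\beta_J\|_{L^p}\sim1$. Since $\Lambda\subset C^{1/2}$, we also have $|\int\beta_Jq|\lesssim2^{-J/2}\|q\|_\Lambda$.

Define $h=\sum D_ku_k$, where
$$u_k=J^{-1/2}\big(J^{4-4/p}\beta_J+J^{-1/p}\,1_{\{J^3\mid k\}}\,\varphi\big)\qquad(k\in I_J),$$
and $u_k=0$ for all other $k$. By (3.1), $\|D_k\beta_J\|_{H^p_W}\lesssim1/k$. So the block $I_J$ contributes $O(J^{-p/2})$ to the $p$-th power of the quasi-norm, both in $H^p_W$ and in $E_p$. Hence $h\in X_p$.

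Suppose that $h=f\times g$ with $f\in H^p$ and $\|g\|_{\mathfrak C}\le1$. Put $F_k=2^{ks}D_k^{-1}f$ and $G_k=2^{-ks}g(2^k\cdot)$, so that $F_k\times G_k=D_k^{-1}h$. Put
$$\lambda_k=\|MF_k\|_{L^p(\Omega)},\qquad\mu_k=\langle f,x^s\chi_k\rangle=\langle F_k,x^s\chi\rangle .$$
Then $\sum\lambda_k^p\lesssim\|f\|_{H^p}^p<\infty$, and $|\mu_k|\lesssim\lambda_k$ by Lemma 5(b).

Let $\sigma_k$ be the coefficient of $x^s$ in $P_kg$. By (F2) and (2.1),
$$|\sigma_k-\sigma_{k-1}|\lesssim1,\qquad|\sigma_k|\lesssim k+1,\qquad G_k=\sigma_kx^s+R_k\ \text{ with }\ \|R_k\|_{\mathfrak C}\lesssim1 .$$
Put $\eta=\chi-\chi(2\cdot)$, and take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\eta$. By the choice of supports,
$$u_k=\eta D_k^{-1}h=(\eta F_k)\times(\zeta G_k).$$
Theorem 3 and Lemma 5(b) give $\|u_k\|_{L^p}\lesssim\|u_k\|_{h^p}\lesssim(1+|\sigma_k|)\lambda_k$. Thus
$$(1+|\sigma_k|)\lambda_k\gtrsim J^{7/2-4/p}\qquad(k\in I_J,\ J^3\nmid k).\tag{6.1}$$

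Suppose that $|\sigma_k|\ge C_2$, a large constant. A Neumann series in $\Lambda$ shows that $q_k=\eta/(\sigma_k+\zeta x^{-s}R_k)$ satisfies
$$\|q_k-\eta/\sigma_k\|_\Lambda\lesssim|\sigma_k|^{-2},\qquad q_kG_k=x^s\eta .$$
Test $F_k\times G_k=D_k^{-1}h$ against mollifications of $q_k$. Their products with $G_k$ are bounded in $\Lambda$ and converge uniformly to $x^s\eta$. The atomic decomposition of $F_k$ and dominated convergence let us pass to the limit. We obtain
$$\mu_k-\mu_{k-1}=\langle F_k,x^s\eta\rangle=\int q_ku_k.\tag{6.2}$$
For $k\in I_J$ with $J^3\nmid k$, this is $O(2^{-J/2})$. For $k\in I_J$ with $J^3\mid k$ and $J$ large, its modulus is $\gtrsim J^{-9/2-1/p}$, because $|\int q_k\varphi|\gtrsim1/|\sigma_k|\gtrsim J^{-4}$.

The block $I_J$ contains $J-1$ disjoint windows $V=\{k:|k-k_*|<J^3/2\}$ with $J^3\mid k_*$. Let $J$ be large. For each window there are two cases.

- Some $k\in V$ has $|\sigma_k|<C_2$. Then $|\sigma_k|\lesssim J^3$ throughout $V$, and (6.1) gives $\sum_V\lambda_k^p\gtrsim J^{p/2-1}$.
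- Every $k\in V$ has $|\sigma_k|\ge C_2$. Then (6.2) gives $|\mu_{k_*+j}-\mu_{k_*-j}|\gtrsim J^{-9/2-1/p}$ for $0<j<J^3/2$. Hence $\sum_V\lambda_k^p\gtrsim J^{2-9p/2}\ge J^{p/2-1}$, since $p\le1/2$.

Summing over the windows gives $\sum_{I_J}\lambda_k^p\gtrsim J^{p/2}\to\infty$, a contradiction. This completes the proof of Theorem 2. ∎

## 7. The endpoint: proof of Theorem 4

Now $p=1$ and $\mathfrak C=BMO$. The bound $\|f\times g\|_{L^1+H^{\log}}\lesssim\|f\|_{H^1}\|g\|_{\mathfrak C}$ is the theorem of [BGK]. We use two further published results.

- **[Ky, Theorem 3.1].** There is $c>0$ such that every $h$ with $\|h\|_{H^{\log}}\le c$ is a sum $\sum h_j$ in $\mathcal S'$. Here $h_j$ is bounded, is supported in a ball $B_j$, and has integral zero, and $\sum_j\int_{B_j}\Theta(x,\|h_j\|_\infty)\,dx\le1$.
- **[CR].** Let $\mathsf M$ be the Hardy–Littlewood maximal operator. If $0<\mathsf M\Psi<\infty$ a.e., then $[\log\mathsf M\Psi]\le C_n$.

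### 7.1. Factorization modulo $L^1$

**Lemma 8.** If $\|h\|_{H^{\log}}\le c$, then $h=f\times g+u$ with $\|f\|_{H^1}+\|g\|_{\mathfrak C}+\|u\|_1\lesssim1$.

*Proof.* Put $t_j=\|h_j\|_\infty$ and $\Psi=\langle x\rangle^{-n-1}\sup_jt_j^{1/2}1_{B_j}$. Since
$$t^{1/2}\lesssim1+\frac t{\log(e+t)}\lesssim1+\log(e+|x|)\,\Theta(x,t),$$
we have $\|\Psi\|_1\lesssim1$. Define
$$g=(2n+3)\log(e+|x|)+2\log(e+\mathsf M\Psi).$$
Note that $e+\mathsf M\Psi=\mathsf M(e+\Psi)$. By [CR] and the weak type $(1,1)$ inequality, $\|g\|_{\mathfrak C}\lesssim1$.

Almost everywhere on $B_j$ we have $t_j\le\langle x\rangle^{2n+2}(\mathsf M\Psi)^2$, and hence $g\ge\log(e+|x|)+\log(e+t_j)$. Let $g_j$ be the mean of $g$ on $B_j$. Jensen's inequality gives
$$\sum_j\frac{t_j|B_j|}{g_j}\le\sum_j\int_{B_j}\frac{t_j}g\le1 .$$
Therefore $f=\sum h_j/g_j$ has $\|f\|_{H^1}\lesssim1$. By (F3),
$$f\times g-h=\sum_j\frac{h_j(g-g_j)}{g_j}.$$
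The last series converges absolutely in $L^1$, with norm $O([g])$. ∎

### 7.2. Absorbing an integrable error

We first solve a model problem with constant data on the unit ball $\mathbb B$.

**Lemma 9.** Let $F,G,U\in\mathbb C$ and $\delta>0$. There are bounded functions $a,b$, vanishing outside $\mathbb B$, such that
$$(F+a)(G+b)=FG+U\ \text{ a.e. on }\mathbb B,\qquad\|a\|_{H^1}\le C_n|U|/\delta,\qquad[b]+\|b\|_1\le C_n\delta .$$

*Proof.* The case $U=0$ is trivial. Dividing the first factor by $U/\delta$ and the second by $\delta$, we may assume that $U=\delta=1$. If $|F|\ge1$, take $a=0$ and $b=1_{\mathbb B}/F$.

Assume that $|F|<1$. Write $G=\sigma|G|$ with $|\sigma|=1$. Put
$$L=(|G|-1)_+,\qquad\tau(x)=\log^+(1/|x|),\qquad Z=B(0,e^{-L}).$$
On $\mathbb B\setminus Z$, which is empty if $L=0$, set
$$b=-\sigma\tau,\qquad a=\frac{1-Fb}{G+b}.$$
The required identity holds there. Since $0\le\tau\le L$ on this set,
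$$|a|\le\frac{1+\tau}{1+L-\tau}\le\frac{(1+\tau)^2}{1+L}.$$
So $a_0=a1_{\mathbb B\setminus Z}$ and $\mu=\int a_0$ satisfy $\|a_0\|_2+|\mu|\lesssim1/(1+L)$.

On $Z$ set
$$a=-\frac\mu{|Z|}+\kappa\operatorname{sgn}x_1,\qquad\kappa=\frac{|\mu|}{|Z|}+L+3,\qquad b=\frac{FG+1}{F+a}-G .$$
The identity holds on $Z$ as well. There $|F+a|\ge L+2\ge|FG+1|$, so $|G+b|\le1$. It follows that $|b+\sigma\min(\tau,L)|\le2\cdot1_Z$ a.e. on $\mathbb R^n$. Thus $[b]+\|b\|_1\lesssim1$.

Finally,
$$a=\Big(a_0-\mu\frac{1_{\mathbb B}}{|\mathbb B|}\Big)+\mu\Big(\frac{1_{\mathbb B}}{|\mathbb B|}-\frac{1_Z}{|Z|}\Big)+\kappa\,1_Z\operatorname{sgn}x_1 .$$
The first term is a bounded multiple of an $L^2$-atom. The second has $H^1$ norm $\lesssim|\mu|(1+L)\lesssim1$, by telescoping over dyadic balls. The third has $H^1$ norm $\lesssim\kappa|Z|\lesssim|\mu|+(L+3)e^{-nL}\lesssim1$. ∎

**Lemma 10.** Let $f\in H^1$, $g\in BMO$, $u\in L^1$ and $\delta>0$. There are bounded, compactly supported functions $a,b$ with $\|a\|_{H^1}\le C_n\|u\|_1/\delta$, $\|b\|_{\mathfrak C}\le C_n\delta$ and
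$$\|u-(fb+ga+ab)\|_1\le\tfrac12\|u\|_1 .$$

*Proof.* Let $z$ be a common Lebesgue point of $f,g,u$ with $u(z)\ne0$. Apply Lemma 9 to $(f(z),g(z),u(z))$. Translate and dilate the resulting functions to $B=B(z,r)$, and call them $a_B,b_B$. Their sup norms do not depend on $r$. On $B$,
$$u-(fb_B+ga_B+a_Bb_B)=(u-u(z))-(f-f(z))b_B-(g-g(z))a_B .$$
Hence, for all sufficiently small $r\le1$,
$$\int_B|u-(fb_B+ga_B+a_Bb_B)|\le\frac14\int_B|u|,\qquad|u(z)||B|\le2\int_B|u| .$$

By Vitali's covering theorem, there are finitely many disjoint such balls $B_j$ that carry at least three quarters of $\|u\|_1$. Put $a=\sum a_{B_j}$ and $b=\sum b_{B_j}$. The error estimate follows. So does the bound for $a$, since $\|a_B\|_{H^1}\lesssim|u(z)||B|/\delta$.

To estimate $b$, note that $[b_{B_j}]\lesssim\delta$ and $\|b_{B_j}\|_1\lesssim\delta|B_j|$. Let $B'$ be any ball. By disjointness, at most $C_n$ of the balls $B_j$ that meet $B'$ are larger than $B'$. Each of them contributes $O(\delta)$ to the mean oscillation of $b$ on $B'$. The other balls that meet $B'$ lie in $3B'$, and their functions have total $L^1$ norm $O(\delta|B'|)$. So $[b]\lesssim\delta$. Since all radii are at most $1$, we also have $\int_{\mathbb B}|b|\lesssim\delta$. ∎

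### 7.3. Conclusion

By homogeneity, assume that $\|h\|_{L^1+H^{\log}}=c/2$. Lemma 8 gives
$$h=f_0\times g_0+u_0,\qquad\|f_0\|_{H^1}+\|g_0\|_{\mathfrak C}+\|u_0\|_1\lesssim1 .$$
Given $(f_k,g_k,u_k)$, apply Lemma 10 with $\delta=2^{-k/2}$, and put
$$f_{k+1}=f_k+a,\qquad g_{k+1}=g_k+b,\qquad u_{k+1}=u_k-(f_kb+g_ka+ab).$$
The function $a$ is a multiple of an atom and $b$ is bounded. By (F3), $h=f_k\times g_k+u_k$ for every $k$. Moreover,
$$\|u_k\|_1\lesssim2^{-k},\qquad\|f_{k+1}-f_k\|_{H^1}+\|g_{k+1}-g_k\|_{\mathfrak C}\lesssim2^{-k/2}.$$
Thus $f_k\to f$ in $H^1$ and $g_k\to g$ in $\mathfrak C$, with $\|f\|_{H^1}+\|g\|_{\mathfrak C}\lesssim1$. Joint continuity of the product gives $h=f\times g$. ∎

## References

[BCKLYY] A. Bonami, J. Cao, L. D. Ky, L. Liu, D. Yang, W. Yuan, *Multiplication between Hardy spaces and their dual spaces*, J. Math. Pures Appl. 131 (2019), 130–170.

[BF] A. Bonami, J. Feuto, *Products of functions in Hardy and Lipschitz or BMO spaces*, arXiv:0806.4857.

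[BFGK] A. Bonami, J. Feuto, S. Grellier, L. D. Ky, *Atomic decomposition and weak factorization in generalized Hardy spaces of closed forms*, arXiv:1601.03856.

[BGK] A. Bonami, S. Grellier, L. D. Ky, *Paraproducts and products of functions in $BMO(\mathbb R^n)$ and $H^1(\mathbb R^n)$ through wavelets*, J. Math. Pures Appl. 97 (2012), 230–241.

[BIJZ] A. Bonami, T. Iwaniec, P. Jones, M. Zinsmeister, *On the product of functions in BMO and $H^1$*, Ann. Inst. Fourier 57 (2007), 1405–1439.

[BK] A. Bonami, L. D. Ky, *Factorization of some Hardy-type spaces of holomorphic functions*, C. R. Math. Acad. Sci. Paris 352 (2014), 817–821.

[BLYY] A. Bonami, L. Liu, D. Yang, W. Yuan, *Pointwise multipliers of Zygmund classes on $\mathbb R^n$*, J. Geom. Anal. 31 (2021).

[CKY] J. Cao, L. D. Ky, D. Yang, *Bilinear decompositions of products of Hardy and Lipschitz spaces through wavelets*, arXiv:1510.04384.

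[CLYY] J. Cao, L. Liu, D. Yang, W. Yuan, *Intrinsic structures of certain Musielak–Orlicz Hardy spaces*, arXiv:1707.05966.

[CR] R. R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.

[Go] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979), 27–42.

[GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.

[Ky] L. D. Ky, *New Hardy spaces of Musielak–Orlicz type and boundedness of sublinear operators*, Integral Equations Operator Theory 78 (2014), 115–150.

[NY] E. Nakai, K. Yabuta, *Pointwise multipliers for functions of bounded mean oscillation*, J. Math. Soc. Japan 37 (1985), 207–218.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[ZF] Z. Zhuang, C. Fang, *Optimal bilinear decomposition of $H^\varphi(\mathbb R^n)\times \mathrm{BMO}_\varphi(\mathbb R^n)$ with critical upper type index $I(\varphi)=1$*, arXiv:2612.12744.

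[ZYY] Y. Zhang, D. Yang, W. Yuan, *Bilinear decomposition and divergence-curl estimates on products related to local Hardy spaces and their dual spaces*, arXiv:2007.02335.
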